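\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\,\mathrm{d}t}
\newcommand{\lF}{\mathsf{F}}
\newcommand{\lP}{\mathsf{P}}
\newcommand{\lS}{\mathsf{S}}
\newcommand{\ind}{\mathbf{1}}

\title{Almost to the Antipode:\\ Dimension-Free Bounds on the Geodesic Norin Conjecture\\ via Entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
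Leader and Long (2014), strengthening a conjecture of Norin, conjectured that every $2$-edge-coloring of the hypercube $Q_n$ has a geodesic of length $n$ with at most one color change. All known upper bounds grow with the dimension: Kirchweger, Peitl, Subercaseaux, and Szeider (2025) obtained $0.3125n+O(1)$ color changes, and Hollom (2026) obtained $O(\sqrt n)$. We show that a bounded number of color changes suffices to get arbitrarily close to full length, for any number of colors. Precisely, every $r$-edge-coloring of $Q_n$ has a geodesic of length at least $(1-\eps)n$ with $O(r^2\eps^{-2}\log^2(8/\eps))$ color changes, however large $n$ is. The bound holds even on average over the starting vertex, where $\Omega(1/\eps)$ changes are necessary. For the best starting vertex, removing the dependence on $\eps$ is equivalent to proving a constant bound for antipodal geodesics, which remains open. The proof bounds the entropy production of an auxiliary Markov chain, and then turns this chain into a long geodesic without changing its distribution at any time.
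\end{abstract}

\section{Introduction}

The conjecture of \citet{norin} on monochromatic paths in the hypercube has been studied with remarkably varied tools. It was checked in small dimensions by SAT solvers, approximated by probabilistic arguments, and finally proved by \citet{wuyang} with a Borsuk--Ulam argument. That proof works with the connected components of a color class, so it gives no control over the length of the path. The version that asks for a \emph{shortest} path, due to \citet{leaderlong}, is still open. It predicts that one color change is enough to cross the cube, no matter how large the cube is. In contrast, every upper bound proved so far grows with the dimension.

In this paper we prove a bound that does not grow with the dimension, at the price of stopping slightly short of the antipode. We make two contributions.

\begin{enumerate}
\item We show that in every edge coloring of $Q_n$ with a fixed number of colors, a geodesic can cover a $1-\eps$ fraction of the $n$ directions with $O_\eps(1)$ color changes. To our knowledge, with two colors a bounded number of changes was previously known to suffice only for length $n/2+O(1)$, and the best bound for length $0.99n$ was $O(\sqrt n)$ changes \citep{hollom}.
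\item We give a method for handling the constraint that no direction is used twice. We first analyze an auxiliary chain that crosses directions off a list, often without moving. We then make it move, by exchanging equal amounts of probability between the two ends of each edge. The exchange leaves the distribution of the chain unchanged, and an entropy estimate shows that it rarely fails.
\end{enumerate}

Section~\ref{sec:conjectures} states the conjectures and our results. Section~\ref{sec:chain} constructs and analyzes the auxiliary chain, and Section~\ref{sec:geodesic} converts it into a geodesic. Section~\ref{sec:asymptotic} relates almost antipodal geodesics to antipodal ones, and Section~\ref{sec:conclusion} lists open problems.

\subsection{Conjectures and Contributions}
\label{sec:conjectures}

The vertices of $Q_n$ are the vectors in $\{0,1\}^n$. We write $x^j$ for $x$ with its $j$-th coordinate flipped. The edges of $Q_n$ are the pairs $\{x,x^j\}$, and $j$ is the \emph{direction} of such an edge. Flipping all coordinates of $x$ gives its \emph{antipode} $\bar x$. A \emph{geodesic} is a path that uses each direction at most once, and it is \emph{antipodal} if it uses all $n$ directions. A \emph{color change} of a path is a pair of consecutive edges with different colors. Logarithms are natural.

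\citet{norin} asked whether a $2$-coloring in which $\{u,v\}$ and $\{\bar u,\bar v\}$ always have different colors must contain a monochromatic path from some vertex to its antipode. \citet{wuyang} proved that it must, and \citet{djal} gave a shorter proof. \citet{federsubi} proposed a stronger statement, which applies to all colorings.

\begin{conjecture}[\citealt{federsubi}]\label{conj:fs}
In every $2$-edge-coloring of $Q_n$, some vertex is joined to its antipode by a path with at most one color change.
\end{conjecture}

The following strengthening is equivalent to the geodesic form of Norin's conjecture \citep{leaderlong}.

\begin{conjecture}[\citealt{leaderlong}]\label{conj:ll}
In every $2$-edge-coloring of $Q_n$, some antipodal geodesic has at most one color change.
\end{conjecture}

\citet{kpss} verified Conjecture~\ref{conj:ll} for $n\le 7$. For general $n$, earlier work relaxes either the length or the number of color changes; see Table~\ref{tab:results}. \citet{leaderlong} showed that a subgraph of $Q_n$ of average degree $d$ contains a geodesic of length at least $d$. Hence every $r$-coloring has a monochromatic geodesic of length at least $n/r$. For antipodal geodesics, the linear bounds of \citet{dvorak} and \citet{kpss} were superseded by \citet{hollom}. His argument also bounds the number of changes needed for each shorter length, but that bound is of order $\sqrt n$ as soon as the length is proportional to $n$.

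For $r$ colors, \citet{hollom} asks whether $r-1$ changes always suffice for an antipodal geodesic. Ivan and Johnson ask whether, on the contrary, the number of changes can be unbounded for some fixed $r$ \citep[Section~8]{baber}.

\begin{table}[ht]
\caption{Geodesics guaranteed in every edge coloring of $Q_n$.}
\label{tab:results}
\centering
\begin{tabular}{@{}lccc@{}}
\toprule
Source & Colors & Length & Color changes\\
\midrule
\citet{leaderlong} & $r$ & $n/r$ & $0$\\
\citet{dvorak} & $2$ & $n$ & $(3/8+o(1))n$\\
\citet{kpss} & $2$ & $n$ & $5n/16+6$\\
\citet{hollom} & $2$ & $n$ & $(\pi/2+o(1))\sqrt n$\\
Theorem~\ref{thm:main} & $r$ & $(1-\eps)n$ & $O(r^2\eps^{-2}\log^2(8/\eps))$\\
\bottomrule
\end{tabular}
\end{table}

For a coloring $\kappa\colon E(Q_n)\to[r]$ and a vertex $v$, let $\ell_T(\kappa,v)$ be the maximum length of a geodesic that starts at $v$ and has at most $T$ color changes. Our main result is the following.

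\begin{theorem}\label{thm:main}
Let $r\ge2$, let $0<\eps<1$, and let $T\ge 2\cdot10^4\, r^2\eps^{-2}\log^2(8/\eps)$. For every $n$ and every coloring $\kappa\colon E(Q_n)\to[r]$,
\[
\frac1{2^n}\sum_{v\in V(Q_n)}\ell_T(\kappa,v)\ \ge\ (1-\eps)n .
\]
In particular, there is a geodesic of length at least $(1-\eps)n$ with at most $T$ color changes.
\end{theorem}

Thus some antipodal geodesic makes all but boundedly many of its color changes within its last $\eps n$ steps. Any example of the kind Ivan and Johnson ask for must therefore owe its difficulty to the last $o(n)$ steps.

To compare Theorem~\ref{thm:main} with Conjecture~\ref{conj:ll}, consider the fraction of directions that a geodesic with $T$ color changes may be forced to miss:
\[
\delta_r(T,n):=\max_{\kappa\colon E(Q_n)\to[r]}\ \min_{v}\Big(1-\frac{\ell_T(\kappa,v)}{n}\Big),
\qquad
\delta_r(T):=\sup_{n}\delta_r(T,n).
\]
Conjecture~\ref{conj:ll} says that $\delta_2(1)=0$. The earlier results in Table~\ref{tab:results} give nothing better than $\delta_2(T)\le1/2$ for any fixed $T$. We obtain that $\delta_r(T)\to0$ as $T\to\infty$.

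\begin{corollary}\label{cor:delta}
For all $r,T\ge2$ we have $\delta_r(T)\le 71\, r\log T/\sqrt T$.
\end{corollary}

The next two propositions show what stands in the way of taking $\eps=0$.

\begin{proposition}\label{prop:limit}
For all $r$ and $T$ we have $\lim_{n\to\infty}\delta_r(T,n)=\delta_r(T)$. Consequently, if $T$ color changes always suffice for a geodesic of length $(1-o(1))n$, then they always suffice for an antipodal geodesic.
\end{proposition}

\begin{proposition}\label{prop:lower}
For every integer $T\ge0$ there are arbitrarily large $n$ and $2$-colorings $\kappa$ of $E(Q_n)$ such that
\[
\frac1{2^n}\sum_{v\in V(Q_n)}\ell_T(\kappa,v)\ \le\ \Big(1-\frac1{12(T+1)}\Big)n .
\]
\end{proposition}

So the averaged statement in Theorem~\ref{thm:main} needs $T=\Omega(1/\eps)$, and our bound is within a square of optimal, up to logarithms. We do not prove Conjecture~\ref{conj:fs} or Conjecture~\ref{conj:ll}. Nor do we improve Hollom's bound for geodesics of length exactly $n$: appending the missing directions to our geodesic gives only $O((n\log n)^{2/3})$ color changes for fixed $r$.

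\section{Auxiliary Chain}
\label{sec:chain}

We begin with the idea of the proof. A walker starts at a uniformly random vertex and holds a \emph{current color}, which is resampled at random times. It tries each direction once, and crosses the edge if that edge has the current color. Each attempt permutes the vertices, so the position stays uniform and the walker crosses $n/r$ edges on average. This is a randomized form of the averaging argument of \citet{leaderlong}.

To go further, the walker must try again the directions that failed. Whether it may cross an edge now depends on its history, so an attempt is no longer a permutation and we lose control of the position. The walker may then be drawn into dead ends. We therefore study first a chain in which the repeated attempts are only \emph{recorded}: a direction is crossed off the list, but the walker stays where it is. The position in this chain remains uniform. We will show that the list, although it depends on the whole history, hardly distinguishes the two ends of an edge that is about to be crossed off. In Section~\ref{sec:geodesic} this lets us exchange the walkers at the two ends.

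The estimates use standard ideas from interacting particle systems. Lemma~\ref{lem:bias} is an energy estimate in the spirit of \citet{kv}. Lemma~\ref{lem:smooth} bounds a Dirichlet form by entropy production, as in \citet{gpv}, relative to a time-dependent product measure, as in \citet{yau}. We prove everything we need, except for two basic facts about a continuous-time Markov chain on a finite set, with rates $q$ that may depend continuously on time. First, its law $\nu_t$ is the unique solution, for the given $\nu_0$, of the \emph{forward equation}
\begin{equation}\label{eq:forward}
\sum_\xi\varphi(\xi)\,\partial_t\nu_t(\xi)=\sum_{\xi\ne\xi'}\nu_t(\xi)\,q(\xi,\xi')\big(\varphi(\xi')-\varphi(\xi)\big)
\qquad\text{for all functions }\varphi .
\end{equation}
Second, the expected number of jumps from $\xi$ to $\xi'$ is the time integral of $\nu_t(\xi)q(\xi,\xi')$.

\subsection{Construction}

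Fix $r\ge 2$, a coloring $\kappa\colon E(Q_n)\to[r]$, and parameters $\lambda>0$ and $0<\eta\le1/e$. Time runs over $[0,L]$, where $L:=\log(1/\eta)\ge1$, and all integrals are over this interval. For $c\in[r]$, $x\in V(Q_n)$, and $j\in[n]$, put
\[
\chi_j(c,x):=\ind\big[\kappa(\{x,x^j\})=c\big],\qquad \sigma_j(c,x):=\chi_j(c,x)-\frac1r .
\]
We use the following properties of these functions:
\begin{equation}\label{eq:chi}
\chi_j(c,x^j)=\chi_j(c,x),\qquad \sum_{c\in[r]}\sigma_j(c,x)=0,\qquad \frac1r\sum_{c\in[r]}\sigma_j(c,x)^2\le\frac1r .
\end{equation}

A state is a triple $\xi=(c,x,\omega)$. Here $c\in[r]$ is the current color, $x\in V(Q_n)$ is the position, and $\omega\in\{\lF,\lP,\lS\}^n$ labels each direction as \emph{fresh}, \emph{pending}, or \emph{spent}. The \emph{auxiliary chain} has the following moves, whose rates we denote by $q$.
\begin{enumerate}[leftmargin=3.5em]
\item[(C)] The color $c$ changes to each other color at rate $\lambda/r$.
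\item[(F1)] A fresh direction $j$ becomes pending at rate $1-\chi_j(c,x)/2$.
\item[(F2)] A fresh direction $j$ becomes spent, and $x$ moves to $x^j$, at rate $\chi_j(c,x)/2$.
\item[(P)] A pending direction $j$ becomes spent at rate $2r\chi_j(c,x)$. The position does not change.
\end{enumerate}

We compare this chain with the \emph{averaged chain}, whose rates $\bar q$ are obtained by replacing every $\chi_j$ with $1/r$. Put $a:=1-\frac1{2r}$ and define functions of time
\[
s:=1-(1-\eta)e^{-t},\qquad f:=\frac{1-s}{1+a},\qquad p:=af .
\]
They are positive, and they satisfy $f+p+s=1$, $s(0)=\eta$, and
\begin{equation}\label{eq:ode}
f'=-f,\qquad p'=af-2p,\qquad s'=\frac f{2r}+2p=f+p .
\end{equation}
Let $\pi_t$ be the law under which $c,x,\omega_1,\dots,\omega_n$ are independent, $c$ and $x$ are uniform, and each label equals $\lF,\lP,\lS$ with probabilities $f(t),p(t),s(t)$. In the averaged chain the color and the $n$ labels evolve independently of each other and of the position. By~\eqref{eq:ode}, the averaged chain started from $\pi_0$ therefore has law $\pi_t$ at time $t$.

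Let $\nu_t$ be the law at time $t$ of the auxiliary chain started from $\pi_0$. Since $\pi_0$ is positive at every state, so is $\nu_t$. The following part of the product structure survives exactly.

\begin{lemma}\label{lem:product}
Under $\nu_t$, the color $c$, the position $x$, and the $n$ indicators $\ind[\omega_j=\lF]$ are independent. The color and the position are uniform, and each indicator has mean $f(t)$.
\end{lemma}

\begin{proof}
A fresh direction stops being fresh at total rate $1$, whatever the state. We may thus generate the chain by giving each initially fresh direction $j$ an independent exponential clock of rate $1$ and a fair coin. When the clock rings, we make move (F2) if the coin shows heads and $\chi_j(c,x)=1$, and move (F1) otherwise.

Condition on the color process, the initial labels, the clocks, and the coins. These data are independent of the initial position, and they determine the color and the set of fresh directions at time $t$. Only (F2) changes the position. When the clock of $j$ rings and its coin shows heads, the position is transformed by the map that exchanges the two ends of every edge of direction $j$ and color $c$, and fixes all other vertices. This map is a permutation. So the position at time $t$ is conditionally uniform.

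Finally, the color at time $t$ is uniform. Independently of it and of each other, the directions are fresh at time $t$ with probability $f(0)e^{-t}=f(t)$.
\end{proof}

\subsection{Bounding the bias}

Being pending is correlated with the color of the corresponding edge. We measure this by the \emph{bias}
\[
\beta_j(t):=\E_{\nu_t}\big[\sigma_j(c,x)\,\ind[\omega_j=\lP]\big],
\]
and show that frequent resampling of the color makes it small. It is convenient to put
\[
h:=2rp+\frac f2=\Big(2r-\frac12\Big)f .
\]
We have $f\le e^{-t}$, and $f^2\le f+p=s'$. Hence
\begin{equation}\label{eq:h}
\int h^2\dt\le2r^2,\qquad \int\frac{h^2}{s}\dt\le4r^2\int\frac{s'}{s}\dt\le4r^2L .
\end{equation}

\begin{lemma}\label{lem:bias}
For every direction $j$,
\[
\int\frac{\beta_j^2}{s}\dt\le\frac{4L}{\lambda^2}
\qquad\text{and}\qquad
\nu_L(\omega_j=\lP)\le p(L)+\sqrt{\frac{2r}{\lambda}} .
\]
\end{lemma}

\begin{proof}
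Let $Y=(c,x,\Phi)$, where $\Phi$ is the set of fresh directions other than $j$. By Lemma~\ref{lem:product}, the law $\rho_t$ of $Y$ is a product measure, and it is positive everywhere. Let $R$ be the generator of the chain on such triples that makes the moves (C), and the moves (F1) and (F2) for directions other than $j$. The proof of Lemma~\ref{lem:product}, with direction $j$ left out, shows that $\partial_t\rho=\rho R$.

Let $m_t(y):=\nu_t(Y=y,\ \omega_j=\lP)$. While $j$ is pending, $Y$ evolves according to $R$, because the moves (P) of other directions do not affect $Y$. Direction $j$ stops being pending at rate $2r\chi_j$. It becomes pending through (F1), which does not change $Y$, and $\nu_t(Y=y,\ \omega_j=\lF)=f\rho_t(y)$ by Lemma~\ref{lem:product}. Therefore
\[
\partial_tm=mR-2r\chi_j\,m+(1-\chi_j/2)f\rho .
\]
Write $m=(p+w)\rho$, so that $w=0$ at time $0$. By~\eqref{eq:ode} we have $-2r\chi_jp+(1-\chi_j/2)f-p'=-h\sigma_j$, and so
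\begin{equation}\label{eq:w}
\partial_t(w\rho)=(w\rho)R-2r\chi_j\,w\rho-h\sigma_j\rho .
\end{equation}

We take norms and inner products in $L^2(\rho_t)$ and put $\mathcal E(t):=\|w\|^2=\sum_y(w\rho)^2/\rho$. Then $\mathcal E'=\sum_y\big(2w\,\partial_t(w\rho)-w^2\,\partial_t\rho\big)$. Substituting~\eqref{eq:w} and $\partial_t\rho=\rho R$, and using the identity $2u(v-u)-(v^2-u^2)=-(v-u)^2$, we get
\[
\mathcal E'=-\sum_{y\ne y'}\rho(y)R(y,y')\big(w(y')-w(y)\big)^2-4r\langle\chi_jw,w\rangle-2h\langle\sigma_j,w\rangle .
\]
Let $\bar w$ be the average of $w$ over the color. The moves (C) alone contribute $2\lambda\|w-\bar w\|^2$ to the sum over $y\neq y'$. By~\eqref{eq:chi}, $\sigma_j$ is orthogonal to every function that does not depend on the color. Thus
\[
\beta_j=\langle\sigma_j,p+w\rangle=\langle\sigma_j,w\rangle=\langle\sigma_j,w-\bar w\rangle,
\qquad\text{and so}\qquad
\beta_j^2\le\frac1r\|w-\bar w\|^2 .
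\]
It follows that $\mathcal E'\le-2\lambda r\beta_j^2+2h|\beta_j|$. Since $2h|\beta_j|\le\lambda r\beta_j^2+h^2/(\lambda r)$, we arrive at
\begin{equation}\label{eq:energy}
\mathcal E'+\lambda r\beta_j^2\le\frac{h^2}{\lambda r}.
\end{equation}

Because $\mathcal E(0)=0$ and $s$ is increasing, integration by parts gives
\[
\int\frac{\mathcal E'}{s}\dt=\frac{\mathcal E(L)}{s(L)}+\int\frac{\mathcal E s'}{s^2}\dt\ge0 .
\]
Dividing~\eqref{eq:energy} by $s$, integrating, and using~\eqref{eq:h} now proves the first claim. Integrating~\eqref{eq:energy} itself gives $\mathcal E(L)\le2r/\lambda$. The second claim follows, since $\nu_L(\omega_j=\lP)-p(L)=\langle1,w\rangle\le\sqrt{\mathcal E(L)}$.
\end{proof}

\subsection{Entropy production}

Let $g:=\nu_t/\pi_t$. For a fixed direction $j$, write $\omega_{-j}$ for the labels of the other directions. For $A\in\{\lF,\lP,\lS\}$, let $g_A(c,x,\omega_{-j})$ be the value of $g$ at the state with $\omega_j=A$, and let
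\[
\hat g_A(c,x,\omega_{-j}):=g_A(c,x^j,\omega_{-j})
\]
be its value at the other end of the edge. These functions depend on $j$ and $t$, which we suppress. Let $\E_j$ denote the expectation of a function of $(c,x,\omega_{-j})$ under $\pi_t$. Both $\E_j$ and $\chi_j$ are invariant under $x\mapsto x^j$.

The next lemma is the key estimate. It says that if $j$ is pending and its edge has the current color, then the two ends of that edge are typically almost equally likely, even given all the labels.

\begin{lemma}\label{lem:smooth}
We have
\[
\sum_{j=1}^n\int p\,\E_j\Big[\chi_j\big(\sqrt{g_\lP}-\sqrt{\hat g_\lP}\big)^2\Big]\dt\ \le\ \frac{66\,rLn}{\lambda}.
\]
\end{lemma}

\begin{proof}
Consider the relative entropy $H(t):=\sum_\xi\nu_t(\xi)\log g(\xi)$. It is nonnegative, and $H(0)=0$. Its derivative is $H'=\sum_\xi(\log g)\,\partial_t\nu_t-\sum_\xi g\,\partial_t\pi_t$. Applying~\eqref{eq:forward} to the auxiliary chain and to the averaged chain gives
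\[
H'=\sum_{\xi\ne\xi'}\pi_t(\xi)\,q(\xi,\xi')\,g(\xi)\log\frac{g(\xi')}{g(\xi)}
-\sum_{\xi\ne\xi'}\pi_t(\xi)\,\bar q(\xi,\xi')\big(g(\xi')-g(\xi)\big).
\]
For $u,v>0$, the inequality $\log z\le2(\sqrt z-1)$ yields $u\log(v/u)\le v-u-(\sqrt v-\sqrt u)^2$. Hence $H'\le B-D$, where
\begin{align*}
B&:=\sum_{\xi\ne\xi'}\pi_t(\xi)\big(q(\xi,\xi')-\bar q(\xi,\xi')\big)\big(g(\xi')-g(\xi)\big),\\
D&:=\sum_{\xi\ne\xi'}\pi_t(\xi)\,q(\xi,\xi')\big(\sqrt{g(\xi')}-\sqrt{g(\xi)}\big)^2 .
\end{align*}
In particular,
\begin{equation}\label{eq:DB}
\int D\dt\le\int B\dt .
\end{equation}

We first bound $B$ from above. The moves (C) have the same rates in both chains, so only (F1), (F2), and (P) contribute:
\[
B=\sum_{j=1}^n\E_j\Big[\sigma_j\Big(-\frac f2\,(g_\lP-g_\lF)+\frac f2\,(\hat g_\lS-g_\lF)+2rp\,(g_\lS-g_\lP)\Big)\Big].
\]
By Lemma~\ref{lem:product} and~\eqref{eq:chi}, both $\sigma_j$ and $\sigma_j\ind[\omega_j=\lF]$ have mean zero under $\nu_t$. So $\sigma_j\ind[\omega_j=\lS]$ has mean $-\beta_j$, and
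\[
\E_j[\sigma_jg_\lF]=0,\qquad
\E_j[\sigma_jg_\lP]=\frac{\beta_j}p,\qquad
\E_j[\sigma_j\hat g_\lS]=\E_j[\sigma_jg_\lS]=-\frac{\beta_j}s .
\]
Substituting, we find
\[
B=-K\sum_{j=1}^n\beta_j,\qquad\text{where}\qquad K:=2r+\frac1{2a}+\frac hs\le3r+\frac hs .
\]
By~\eqref{eq:h}, $\int K^2s\dt\le18r^2L+8r^2L=26r^2L$. The Cauchy--Schwarz inequality and Lemma~\ref{lem:bias} then give
\begin{equation}\label{eq:B}
\int B\dt\le\sum_{j=1}^n\Big(\int K^2s\dt\Big)^{1/2}\Big(\int\frac{\beta_j^2}s\dt\Big)^{1/2}\le\frac{11\,rLn}\lambda .
\end{equation}

We now bound $D$ from below. Discard the moves (C), and use $1-\chi_j/2\ge\chi_j/2$ and $2rp\ge f/2$. This gives $D\ge\frac f2\sum_jD_j$, where
\[
D_j:=\E_j\Big[\chi_j\Big(\big(\sqrt{g_\lP}-\sqrt{g_\lF}\big)^2+\big(\sqrt{g_\lF}-\sqrt{\hat g_\lS}\big)^2+\big(\sqrt{g_\lS}-\sqrt{g_\lP}\big)^2\Big)\Big].
\]
By the symmetry $x\mapsto x^j$, we may replace the last square with $(\sqrt{\hat g_\lS}-\sqrt{\hat g_\lP})^2$. The three differences then form a chain from $g_\lP$ through $g_\lF$ and $\hat g_\lS$ to $\hat g_\lP$, and so
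\[
\E_j\Big[\chi_j\big(\sqrt{g_\lP}-\sqrt{\hat g_\lP}\big)^2\Big]\le3D_j .
\]
As $p\le f$, the left-hand side in the lemma is at most $6\int D\dt$. We conclude by~\eqref{eq:DB} and~\eqref{eq:B}.
\end{proof}

\section{From the Chain to a Geodesic}
\label{sec:geodesic}

We now let the walker move during (P) as well, using the acceptance rule of \citet{metropolis} for the law $\nu_t$. For $\xi=(c,x,\omega)$, write $\xi^j:=(c,x^j,\omega)$ and
\[
\alpha_t(\xi,j):=\min\Big\{1,\ \frac{\nu_t(\xi^j)}{\nu_t(\xi)}\Big\}.
\]
This is a continuous function of $t$, since $\nu_t$ is positive. The resulting process is given in Algorithm~\ref{alg:geodesic}. It depends on the whole vector $\nu_t$, and we make no claim about its running time.

\begin{algorithm}[ht]
\caption{Random Long Geodesic with Few Color Changes}
\label{alg:geodesic}
\begin{algorithmic}[1]
\REQUIRE A coloring $\kappa\colon E(Q_n)\to[r]$ and parameters $\lambda$, $\eta$
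\ENSURE A geodesic
\STATE Sample the initial state from $\pi_0$
\STATE During $[0,L]$, make the moves (C), (F1), (F2), and (P) at their usual rates
\IF{a move (P) in direction $j$ is made from state $\xi=(c,x,\omega)$ at time $t$}
\STATE With probability $\alpha_t(\xi,j)$, also move the position from $x$ to $x^j$
\STATE Otherwise keep the position, and call $j$ \emph{wasted}
\ENDIF
\RETURN the path traced by the position
\end{algorithmic}
\end{algorithm}

The position moves in direction $j$ only at the moment when $j$ becomes spent, and a spent direction stays spent. So the output is a geodesic. Its first vertex is uniform, and each of its edges has the color that was current when it was crossed.

\begin{lemma}\label{lem:same}
For every $t\in[0,L]$, the state of Algorithm~\ref{alg:geodesic} at time $t$ has law $\nu_t$.
\end{lemma}

\begin{proof}
It is enough to check that $\nu_t$ solves the forward equation of the new process. The total rate out of each state is the same as in the auxiliary chain, and so are the moves other than (P). Let $\xi=(c,x,\omega)$ have $\omega_j=\lP$, and let $\zeta$ be obtained from $\xi$ by making $j$ spent. In the auxiliary chain, the moves (P) in direction $j$ bring probability into $\zeta$ at rate $2r\chi_j(c,x)\nu_t(\xi)$. In the new process they bring it from $\xi$ and from $\xi^j$. Since $\chi_j(c,x^j)=\chi_j(c,x)$, the total rate is
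\[
2r\chi_j(c,x)\Big(\nu_t(\xi)\big(1-\alpha_t(\xi,j)\big)+\nu_t(\xi^j)\,\alpha_t(\xi^j,j)\Big).
\]
Both $\nu_t(\xi)\alpha_t(\xi,j)$ and $\nu_t(\xi^j)\alpha_t(\xi^j,j)$ equal $\min\{\nu_t(\xi),\nu_t(\xi^j)\}$, so the two rates agree.
\end{proof}

\begin{lemma}\label{lem:length}
The expected length of the geodesic returned by Algorithm~\ref{alg:geodesic} is at least
\[
\Big(1-2\eta-24r\sqrt{L/\lambda}\Big)n .
\]
\end{lemma}

\begin{proof}
A direction that the geodesic does not use is spent at time $0$, or is not yet spent at time $L$, or is wasted. The expected number of directions of the first kind is $\eta n$. By Lemmas~\ref{lem:product}, \ref{lem:bias}, and~\ref{lem:same}, the expected number of the second kind is at most
\[
\Big(f(L)+p(L)+\sqrt{2r/\lambda}\Big)n\le\Big(\eta+r\sqrt{L/\lambda}\Big)n,
\]
where we used $r\ge2$ and $L\ge1$.

Let $W$ be the number of wasted directions, and write $z_+:=\max\{z,0\}$. By Lemma~\ref{lem:same},
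\[
\E[W]=\sum_{j=1}^n\int\sum_{\xi:\,\omega_j=\lP}2r\chi_j\,\big(\nu_t(\xi)-\nu_t(\xi^j)\big)_+\dt
=\sum_{j=1}^n\int2rp\,\E_j\big[\chi_j\,(g_\lP-\hat g_\lP)_+\big]\dt .
\]
For $u,v>0$ we have $(u-v)_+\le2\sqrt u\,|\sqrt u-\sqrt v|$. So the Cauchy--Schwarz inequality gives
\[
\E[W]\le2\Big(\sum_{j=1}^n\int2rp\,\E_j[\chi_jg_\lP]\dt\Big)^{1/2}
\Big(\sum_{j=1}^n\int2rp\,\E_j\Big[\chi_j\big(\sqrt{g_\lP}-\sqrt{\hat g_\lP}\big)^2\Big]\dt\Big)^{1/2}.
\]
The first sum is the expected number of moves (P), which is at most $n$. The second is at most $132r^2Ln/\lambda$ by Lemma~\ref{lem:smooth}. Thus $\E[W]\le23rn\sqrt{L/\lambda}$, and adding the three bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\eta:=\eps/8$, so that $L=\log(8/\eps)$, and take $\lambda:=(96r/\eps)^2L$. By Lemma~\ref{lem:length}, the geodesic returned by Algorithm~\ref{alg:geodesic} has expected length at least $(1-\eps/2)n$.

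Its number of color changes is at most the number $N$ of moves (C). These moves occur at a constant total rate less than $\lambda$, so $N$ is a Poisson variable whose mean is at most
\[
M:=\lambda L=9216\,r^2\eps^{-2}\log^2(8/\eps).
\]
Since $T\ge2M$, Chebyshev's inequality gives $\Pr[N>T]\le1/M\le\eps/2$. Let $v$ be the first vertex of the geodesic, which is uniform. When $N\le T$, the length of the geodesic is at most $\ell_T(\kappa,v)$, and it is always at most $n$. Therefore
\[
\E[\ell_T(\kappa,v)]\ge(1-\eps/2)n-n\Pr[N>T]\ge(1-\eps)n . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:delta}]
Let $\eps:=71r\log T/\sqrt T$. We may assume that $\eps<1$. As $8/\eps\le\sqrt T$, we have
\[
2\cdot10^4\,r^2\eps^{-2}\log^2(8/\eps)\le\frac{5000}{71^2}\,T\le T,
\]
so Theorem~\ref{thm:main} applies.
\end{proof}

\section{Asymptotic Form of the Conjecture}
\label{sec:asymptotic}

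A product construction turns a coloring that forces one direction to be missed into colorings that force a linear number to be missed. Let $\kappa$ be an $r$-coloring of $E(Q_k)$ and let $n\ge k$. Choose $\lfloor n/k\rfloor$ disjoint blocks of $k$ directions in $Q_n$. If the direction of an edge lies in a block, give the edge the color that $\kappa$ assigns to its projection onto that block. Give all other edges color $1$. Call the resulting coloring $\kappa^{(n)}$.

The projection of a geodesic onto a block is a geodesic in $Q_k$, and deleting terms from a sequence of colors cannot increase its number of changes. Writing $v_I$ for the projection of $v$ onto a block $I$, we thus have
\begin{equation}\label{eq:product}
n-\ell_T\big(\kappa^{(n)},v\big)\ \ge\ \sum_{I}\big(k-\ell_T(\kappa,v_I)\big).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
By~\eqref{eq:product}, $\delta_r(T,n)\ge\frac kn\lfloor\frac nk\rfloor\,\delta_r(T,k)$ for all $n\ge k$. Hence $\liminf_n\delta_r(T,n)\ge\delta_r(T,k)$ for every $k$, and so the limit exists and equals the supremum. If the limit is $0$, then $\delta_r(T,k)=0$ for every $k$. This means that every $r$-coloring of every hypercube has an antipodal geodesic with at most $T$ color changes.
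\end{proof}

In particular, Conjecture~\ref{conj:ll} is equivalent to its asymptotic version, which asks for one color change and length $(1-o(1))n$. Likewise, a constant bound for antipodal geodesics is equivalent to the statement
\[
\text{there is a $T$ such that for every $\eps>0$ we have $\delta_r(T)\le\eps$.}
\]
Theorem~\ref{thm:main} proves this statement with the two quantifiers exchanged.

\section{Conclusion}
\label{sec:conclusion}

We have shown that, for any fixed number of colors, the number of color changes needed to cross a $1-\eps$ fraction of the hypercube is bounded independently of the dimension. The main step was to separate two tasks: crossing directions off, which can be analyzed by a linear equation, and moving along them, which can be added afterwards at a cost controlled by entropy.

Two problems seem the most natural. The first is to close the gap between Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}. Do $O(1/\eps)$ color changes suffice from an average starting vertex? Taking $\eps=1/\sqrt n$, a positive answer would contain the $O(\sqrt n)$ bound of \citet{hollom}. The second is to exploit the choice of the starting vertex. Proving $\delta_2(T)=o(1/T)$ would give antipodal geodesics with $o(\sqrt n)$ color changes, and Proposition~\ref{prop:lower} shows that this cannot be done from a uniformly random start. The topological argument of \citet{wuyang} does locate special vertices, and combining it with a method that controls directions may be a way forward.

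\appendix

\section{Alternating Coloring}

Write $|v|$ for the number of ones in $v$. The \emph{alternating coloring} $\kappa$ of $Q_k$ colors each edge between the layers $|v|=i$ and $|v|=i+1$ according to the parity of $i$. \citet{kpss} and \citet{hollom} used it to show that a typical vertex needs $\Omega(\sqrt k)$ color changes to reach its antipode. We combine their observation with~\eqref{eq:product}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $k:=12(T+1)^2$. A monochromatic path in the alternating coloring of $Q_k$ stays within two consecutive layers. So a geodesic from $v$ with at most $T$ color changes ends at a vertex $u$ with $\big||u|-|v|\big|\le T+1$. The number of directions it misses is the distance from $u$ to $\bar v$, which is at least $\big||u|-|\bar v|\big|$. With $Z:=|v|-|\bar v|$, this shows that
\[
k-\ell_T(\kappa,v)\ge|Z|-(T+1).
\]
For uniform $v$, the variable $Z$ is a sum of $k$ independent signs, so $\E[Z^2]=k$ and $\E[Z^4]\le3k^2$. H\"older's inequality gives
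\[
\E|Z|\ge\frac{\E[Z^2]^{3/2}}{\E[Z^4]^{1/2}}\ge\sqrt{k/3}=2(T+1).
\]
The average of $k-\ell_T(\kappa,v)$ is therefore at least $T+1=k/(12(T+1))$. Averaging~\eqref{eq:product} over $v$ proves the proposition for the coloring $\kappa^{(n)}$, whenever $n$ is a multiple of $k$.
\end{proof}

\end{document}
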